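\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\fp}{\mathbb F_{\geqslant0}}
\newcommand{\fpp}{\mathbb F_{>0}}
\newcommand{\Pn}{\mathcal P_n}
\newcommand{\K}{\mathcal K}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\m}{\succcurlyeq}
\newcommand{\wm}{\succcurlyeq_{\mathrm w}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Expansion positivity of Jack differences\\ for containment, weak dominance and dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

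\begin{abstract}
Chen and Sahi characterized containment of partitions by the Jack positivity of a difference of normalized Jack polynomials evaluated at $x+\bm1$. We strengthen their theorem in two directions. We write each such polynomial as a sum of Jack positive terms indexed by the subsets of the Young diagram, which gives positivity of differences of every order. We also show that weak dominance and dominance are characterized by positivity of an expansion, namely the one in the gaps $x_i-x_{i+1}$. This proves the two conjectures of Chen and Sahi in full, and strengthens inequalities of Sra, Khare--Tao and McSwiggen--Sahi. Finally, we disprove the stronger Muirhead semiring conjecture of Chen, Khare and Sahi.
\end{abstract}

\section{Introduction}

An inequality between symmetric polynomials is best understood when the difference of its two sides has a non-negative expansion in visibly non-negative terms. Schur positivity is the model for such statements. Jack polynomials $P_\lambda(x;\tau)$, defined over $\F=\Q(\tau)$, allow several classical bases to be treated at once: they become monomial symmetric polynomials at $\tau=0$, Schur polynomials at $\tau=1$, and products of elementary symmetric polynomials at $\tau=\infty$.

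Let $x=(x_1,\dots,x_n)$ and $\bm1=(1,\dots,1)$, and let $\Pn$ be the set of partitions with at most $n$ parts. For $\lambda\in\Pn$ put
\[
\Omega_\lambda(x)=\frac{P_\lambda(x;\tau)}{P_\lambda(\bm1;\tau)},\qquad \tO_\lambda(x)=\Omega_\lambda(x+\bm1).
\]
Positivity in $\tau$ refers to the cones
\[
\fp=\{f/g : f,g\in\Z_{\geq0}[\tau],\ g\neq0\},\qquad
\fp^\R=\{f/g : f\in\R_{\geq0}[\tau],\ g\in\Z_{\geq0}[\tau],\ g\neq0\}.
\]
A polynomial is \emph{Jack positive} if it is an $\fp$-combination of the $\Omega_\nu$.

\subsection{Symmetric function inequalities}

Chen and Sahi \cite[Theorem 1]{CS25} proved that $\lambda$ contains $\mu$ if and only if $\tO_\lambda-\tO_\mu$ is Jack positive. Our first result extends this positivity to differences of all orders. It is an analogue of the identity $(x+1)^k=\sum_{D\subseteq\{1,\dots,k\}}x^{|D|}$.

\begin{thm}\label{thm:contain}
To every finite set $D$ of boxes in the first $n$ rows one can attach a Jack positive polynomial $\Omega_D$, homogeneous of degree $|D|$ and with $\Omega_D(\bm1)=1$, so that
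\[
\tO_\lambda=\sum_{D\subseteq\lambda}\Omega_D\qquad\text{for all }\lambda\in\Pn.
\]
Consequently, for all $\lambda,\mu^1,\dots,\mu^r\in\Pn$, the following sum is Jack positive:
\begin{equation}\label{eq:alt}
\sum_{I\subseteq\{1,\dots,r\}}(-1)^{|I|}\;\tO_{\lambda\cap\bigcap_{i\in I}\mu^i}.
\end{equation}
\end{thm}

The case $r=1$ is the positivity theorem of Chen and Sahi. The case $r=2$ shows that $\tO_{\lambda\cup\mu}+\tO_{\lambda\cap\mu}-\tO_\lambda-\tO_\mu$ is Jack positive, where $\cup$ and $\cap$ denote union and intersection of diagrams.

Our second result passes from containment to weak dominance $\wm$ and dominance $\m$. Let $\K_n$ be the cone of $\fp$-combinations of
\[
\Omega_\nu\quad(\nu\in\Pn)\qquad\text{and}\qquad\Omega_\nu-\Omega_\rho\quad(\nu,\rho\in\Pn,\ \nu\m\rho).
\]
Call a polynomial \emph{gap positive} if its coefficients lie in $\fp$ when it is written in the variables
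\[
y_1=x_1-x_2,\quad\dots,\quad y_{n-1}=x_{n-1}-x_n,\quad y_n=x_n.
\]

\begin{thm}\label{thm:dom}
For $\lambda,\mu\in\Pn$ the following are equivalent:
\begin{enumerate}
\item $\lambda$ weakly dominates $\mu$.
\item $\tO_\lambda-\tO_\mu\in\K_n$.
\item $\tO_\lambda-\tO_\mu$ is gap positive.
\item $\tO_\lambda(x)-\tO_\mu(x)\in\fp^\R$ for all $x\in[0,\infty)^n$.
\end{enumerate}
Likewise, $\lambda$ dominates $\mu$ if and only if $\Omega_\lambda-\Omega_\mu$ is gap positive, if and only if $\Omega_\lambda(x)-\Omega_\mu(x)\in\fp^\R$ for all $x\in[0,\infty)^n$.

All these equivalences also hold for each fixed $\tau=\tau_0\in[0,\infty]$, with $\R_{\geq0}$ in place of $\fp$ and $\fp^\R$.
\end{thm}

\begin{example}\label{ex:1}
Let $n\geq2$. A set $D$ of two boxes has $\Omega_D=\Omega_2$ if the boxes share a row, $\Omega_D=\Omega_{11}$ if they share a column, and $\Omega_D=(\tau\Omega_2+\Omega_{11})/(\tau+1)$ otherwise. The partition $(3,1)$ dominates $(2,2)$ but does not contain it, and
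\[
\tO_{31}-\tO_{22}=(\Omega_{31}-\Omega_{22})+\tfrac{2\tau+2}{\tau+2}\,(\Omega_3-\Omega_{21})+(\Omega_2-\Omega_{11})\in\K_n.
\]
\end{example}

For the two dominance orders, the best earlier result is an evaluation inequality.

\begin{prop}[McSwiggen--Sahi {\cite[Theorems 2.5 and 2.7]{MS26}}]\label{prop:MS}
Fix $\tau=\tau_0\in[0,\infty]$. Then $\lambda\m\mu$ if and only if $\Omega_\lambda\geq\Omega_\mu$ on $[0,\infty)^n$, and $\lambda\wm\mu$ if and only if $\tO_\lambda\geq\tO_\mu$ on $[0,\infty)^n$.
\end{prop}

The dominance statement is Muirhead's inequality at $\tau_0=0$. It is due to Cuttler--Greene--Skandera \cite{CGS11} at $\tau_0=\infty$ and to Sra \cite{Sra16} at $\tau_0=1$. The weak dominance statement at $\tau_0=1$ is due to Khare--Tao \cite{KT21}. McSwiggen and Sahi use log-convexity in $\lambda$. Our argument is algebraic and does not use any of these inequalities.

Conjectures 1 and 2 of \cite{CS25} ask in addition that the differences take values in $\fp^\R$. This part is recorded as open in the version of \cite{CS24} that follows \cite{MS26}. It was known for $n=2$ and for $\mu=(1^{|\lambda|})$ by work of Chen, Khare and Sahi \cite{CKS}. Theorem~\ref{thm:dom} proves both conjectures, and does so coefficient by coefficient. To our knowledge, gap positivity was first considered in this context by Greene \cite{Gr09}, who called it $Y$-positivity and conjectured it for normalized Schur differences.

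A still stronger statement is proposed in \cite[Conjecture 3]{CKS}. Let $M_\nu=m_\nu/m_\nu(\bm1)$. The \emph{Muirhead semiring} consists of the non-negative combinations of products of the $M_\nu$ and of the \emph{Muirhead differences} $M_\nu-M_\rho$ with $\nu\m\rho$. Its elements are gap positive, by Theorem~\ref{thm:dom} at $\tau_0=0$. The conjecture asserts that, whenever $\lambda\m\mu$, the difference $\Omega_\lambda-\Omega_\mu$ lies in this semiring, both over $\fp$ and over $\R_{\geq0}$ for every $\tau_0$. We show that Theorem~\ref{thm:dom} cannot be strengthened in this way.

\begin{thm}\label{thm:semiring}
Let $n=4$ and $0<\tau_0\leq1/11$. At $\tau=\tau_0$, the difference $\Omega_{42}-\Omega_{33}$ is not in the Muirhead semiring over $\R_{\geq0}$. Hence it is not in the Muirhead semiring over $\fp$ either.
\end{thm}

\subsection{Binomial formulas}

The generalized binomial coefficients are defined by
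\begin{equation}\label{eq:binom}
\tO_\lambda=\sum_\nu\binom{\lambda}{\nu}_{\!\tau}\,\Omega_\nu;
\end{equation}
see \cite{Las90,Kan93,OO97}. Sahi \cite{Sahi11} proved that they lie in $\fp$. Chen and Sahi \cite[Theorem 2]{CS25} used Okounkov's tableau formula to prove that they increase with $\lambda$ in the containment order. Starting from the same formula, we show that they are weighted counts of subsets.

\begin{thm}\label{thm:subset}
For every finite set $D$ of boxes there are weights $w_D(\nu)\in\fp$, indexed by the partitions $\nu$ of $|D|$ and summing to $1$, such that for all partitions $\lambda$ and $\nu$
\[
\binom{\lambda}{\nu}_{\!\tau}=\sum_{D\subseteq\lambda,\ |D|=|\nu|}w_D(\nu).
\]
The weights do not change when empty rows or columns of $D$ are deleted. Moreover $w_D(\nu)=0$ if $\nu$ has more rows, or more columns, than $D$ meets.
\end{thm}

Alexandersson and F\'eray \cite{AF17} proved that shifted Schur functions are positive in the falling factorials of multirectangular coordinates. They conjectured a Jack analogue, proved it for one-row $\nu$, and left open even its specialization to the zonal case. Theorem~\ref{thm:subset} gives this positivity for every $\nu$ and every positive value of the Jack parameter (Corollary~\ref{cor:AF}). We do not prove their finer assertion of polynomial positivity in the parameter.

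Under weak dominance the individual coefficients are no longer monotone, but suitable sums are. Call a set $U$ of partitions of the same size an \emph{upper set} if $\nu\m\rho$ and $\rho\in U$ imply $\nu\in U$.

\begin{thm}\label{thm:upper}
We have $\lambda\wm\mu$ if and only if $\sum_{\nu\in U}\bigl(\binom{\lambda}{\nu}_\tau-\binom{\mu}{\nu}_\tau\bigr)\in\fp$ for every upper set $U$.
\end{thm}

For $\tau=1$ and $|\lambda|=|\mu|$, this is the stochastic monotonicity theorem of Bufetov and Gorin \cite{BG15} for the Young graph. The row-by-row comparison in Section~\ref{sec:upper} adapts their argument to Jack polynomials. The new step towards Theorem~\ref{thm:dom} is to combine it with an induction on the number of variables.

\section{Background}

We follow \cite{Mac15}, whose parameter $\alpha$ is our $1/\tau$.

\subsection{Partitions and diagrams}

We identify $\lambda$ with its set of boxes $\{(i,j):1\leq j\leq\lambda_i\}$. A box $s=(i,j)\in\lambda$ has arm $a(s)=\lambda_i-j$, leg $l(s)=\lambda'_j-i$ and \emph{content}
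\[
c(s)=j-1-(i-1)\tau.
\]
For $\rho\subseteq\nu$, the set $\nu/\rho$ is a \emph{horizontal strip} if it has at most one box in each column, that is, if $\nu_{i+1}\leq\rho_i$ for all $i$.

We write $\lambda\wm\mu$ if $\lambda_1+\dots+\lambda_k\geq\mu_1+\dots+\mu_k$ for all $k$, and $\lambda\m\mu$ if also $|\lambda|=|\mu|$. If $\lambda\wm\mu$, then
\begin{equation}\label{eq:between}
\lambda\supseteq\nu\m\mu\quad\text{for some partition }\nu;
\end{equation}
take for $\nu$ the first $|\mu|$ boxes of $\lambda$, read row by row.

Let $\eps_1,\dots,\eps_n$ be the unit vectors. A \emph{simple move} is a pair
\begin{equation}\label{eq:move}
\lambda=\kappa+\eps_i,\qquad\mu=\kappa+\eps_j,\qquad i<j,\qquad\kappa,\lambda,\mu\in\Pn.
\end{equation}
Any two partitions $\lambda\m\mu$ in $\Pn$ are joined by a chain of simple moves \cite[I.(1.16)]{Mac15}. So $\K_n$ is generated by the $\Omega_\nu$ and the differences $\Omega_\lambda-\Omega_\mu$ of simple moves.

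\subsection{Symmetric polynomials}

We use the following facts from \cite[VI.10]{Mac15}. The polynomial $P_\lambda$ equals $m_\lambda$ plus an $\fp$-combination of the $m_\nu$ with $\nu$ strictly dominated by $\lambda$. Setting $x_n=0$ turns $P_\lambda$ into the Jack polynomial in $n-1$ variables if $\lambda_n=0$, and into $0$ otherwise. Finally,
\begin{equation}\label{eq:eval}
P_\lambda(\bm1;\tau)=\prod_{s\in\lambda}\frac{n\tau+c(s)}{a(s)+(l(s)+1)\tau}.
\end{equation}

\subsection{Binomial formulas and interpolation polynomials}

A \emph{reverse tableau} $T$ of shape $\nu$ is a filling by $1,\dots,n$ that decreases weakly along rows and strictly down columns. The boxes with entry $k$ form a horizontal strip $\nu^{(k-1)}/\nu^{(k)}$. Put $\psi_T=\prod_k\psi_{\nu^{(k-1)}/\nu^{(k)}}$, where $\psi_{\nu/\rho}$ is the branching coefficient of Jack polynomials \cite[VI.10]{Mac15}. It is a nonzero element of $\fp$, and $\psi_{\rho/\rho}=1$.

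\begin{prop}[\cite{KS96,Oko98,OO97}]\label{prop:tab}
Let $H_\nu=\prod_{s\in\nu}(a(s)+1+l(s)\tau)$. Then
\[
\binom{\lambda}{\nu}_{\!\tau}=\frac1{H_\nu}\sum_T\psi_T\prod_{s\in\nu}\bigl(\lambda_{T(s)}-c(s)\bigr),
\]
summed over reverse tableaux of shape $\nu$. This coefficient is independent of $n\geq\ell(\lambda)$. It vanishes unless $\nu\subseteq\lambda$, and equals $1$ for $\nu=\lambda$.
\end{prop}

Let $\overline\lambda_k=\lambda_k+(n-k)\tau$, $g(z)=1-\tau/z$, and
\begin{equation}\label{eq:A}
A_k(\lambda)=\overline\lambda_k\prod_{l\neq k}g(\overline\lambda_k-\overline\lambda_l),\qquad 1\leq k\leq n.
\end{equation}

\begin{prop}[\cite{Las90,Kan93}]\label{prop:adj}
If $\lambda-\eps_k$ is a partition, then $\binom{\lambda}{\lambda-\eps_k}_\tau=A_k(\lambda)$. Otherwise $A_k(\lambda)=0$.
\end{prop}

Taking $x=u\bm1$ in \eqref{eq:binom} gives
\begin{equation}\label{eq:sum}
\sum_\nu\binom{\lambda}{\nu}_{\!\tau}u^{|\nu|}=(1+u)^{|\lambda|},\qquad\text{and in particular}\qquad\sum_kA_k(\lambda)=|\lambda|.
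\end{equation}

\subsection{Positivity}

Write $\fpp=\fp\setminus\{0\}$. The cone $\fp$ is closed under sums, products and division by elements of $\fpp$. A sum of elements of $\fp$ vanishes only if every term does. Elements of $\fp$ are defined and non-negative at each $\tau_0\in(0,\infty)$. At $\tau_0=0$ and $\tau_0=\infty$, the polynomial $\Omega_\lambda$ is understood as the coefficientwise limit, which is $M_\lambda$ and $e_{\lambda'}/e_{\lambda'}(\bm1)$ respectively.

For $k<l$ we have
\begin{equation}\label{eq:gap}
\overline\lambda_k-\overline\lambda_l\in\tau+\Z_{\geq0}[\tau].
\end{equation}
Hence every factor in \eqref{eq:A} lies in $\fp$.

\section{Proof of Theorem \ref{thm:subset}}

For a horizontal strip $\nu/\rho$, define the polynomial
\[
t_{\nu/\rho}(z)=\frac{H_\rho}{H_\nu}\,\psi_{\nu/\rho}\prod_{s\in\nu/\rho}(z-c(s)).
\]
Let $(r,\kappa)$ be the partition obtained by placing a row of length $r\geq\kappa_1$ on top of $\kappa$. Separating the entries equal to $1$ in Proposition~\ref{prop:tab} gives
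\begin{equation}\label{eq:branch}
\binom{(r,\kappa)}{\nu}_{\!\tau}=\sum_\rho\binom{\kappa}{\rho}_{\!\tau}\,t_{\nu/\rho}(r),
\end{equation}
summed over the $\rho$ for which $\nu/\rho$ is a horizontal strip.

\begin{lem}\label{lem:newton}
Fix a partition $\rho$ and integers $m\geq0$ and $b\geq\rho_1$. For each horizontal strip $\nu/\rho$ of size $m$, write
\[
t_{\nu/\rho}(z)=\sum_{j=0}^m a^{b,j}_{\nu/\rho}\binom{z-b}{j}.
\]
\begin{enumerate}
\item We have $a^{b,j}_{\nu/\rho}\in\fp$, and $a^{b,j}_{\nu/\rho}=0$ if $\nu_1>b+j$.
\item We have $\sum_\nu a^{b,j}_{\nu/\rho}=\binom{b}{m-j}$. In particular, $a^{b,j}_{\nu/\rho}=0$ if $m-j>b$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $v=z-b$ and $e=\max(\nu_1-b,0)$. Since $\nu_2\leq\rho_1\leq b$, the boxes of $\nu/\rho$ beyond column $b$ are $(1,b+1),\dots,(1,b+e)$. Together they contribute $e!\binom ve$ to the product defining $t_{\nu/\rho}$. Any other box $(i,k)$ has $k\leq b$ and contributes $v+\gamma$, where $\gamma=b-k+1+(i-1)\tau\in\fp$. Both claims now follow from
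\[
(v+\gamma)\binom vj=(j+1)\binom v{j+1}+(j+\gamma)\binom vj.
\]

(2) Fix an integer $r\geq0$ and let $f_\rho(u)=\sum_\nu t_{\nu/\rho}(r)u^{|\nu|-|\rho|}$, a formal power series summed over horizontal strips of all sizes. If $\kappa_1\leq r$, then \eqref{eq:branch} and \eqref{eq:sum} give
\[
\sum_{\rho\subseteq\kappa}\binom\kappa\rho_{\!\tau}u^{|\rho|}f_\rho(u)=(1+u)^{r+|\kappa|}=\sum_{\rho\subseteq\kappa}\binom\kappa\rho_{\!\tau}u^{|\rho|}(1+u)^r.
\]
By induction on $|\kappa|$, we get $f_\kappa(u)=(1+u)^r$ whenever $\kappa_1\leq r$. So, summing over strips of size $m$, the identity $\sum_\nu t_{\nu/\rho}(z)=\binom zm$ holds for all integers $z\geq\rho_1$, and hence identically. Compare it with $\binom zm=\sum_j\binom b{m-j}\binom{z-b}j$. The last claim holds because the summands lie in $\fp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subset}]
We define the weights recursively, starting from $w_\varnothing(\varnothing)=1$, and set $w_D(\nu)=0$ if $|\nu|\neq|D|$. For $D\neq\varnothing$, let $R$ be its top non-empty row and let $E=D\setminus R$. Let $b$ be the number of columns met by $E$, let $m=|R|$, and let $j$ be the number of boxes of $R$ outside those $b$ columns. Then $0\leq m-j\leq b$. Put
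\begin{equation}\label{eq:w}
w_D(\nu)=\binom{b}{m-j}^{-1}\sum_\rho w_E(\rho)\,a^{b,j}_{\nu/\rho},
\end{equation}
summed over the $\rho$ such that $w_E(\rho)\neq0$ and $\nu/\rho$ is a horizontal strip of size $m$.

By induction such $\rho$ satisfy $\rho_1\leq b$, so Lemma~\ref{lem:newton} applies. It shows that the $w_D(\nu)$ lie in $\fp$, sum to $1$, and vanish unless $\nu_1\leq b+j$, which is the number of columns met by $D$. A horizontal strip increases the length of a partition by at most one, which gives the bound on the number of rows. Empty rows and columns play no role in the definition. Since $t_{\rho/\rho}=1$, formula \eqref{eq:w} also holds for $R=\varnothing$ and $E=D$.

We prove the formula for $\binom\lambda\nu_\tau$ by induction on $\ell(\lambda)$, the case $\lambda=\varnothing$ being clear. Let $\lambda=(r,\kappa)$. Write a subset of $\lambda$ as $R\sqcup E$, with $R$ in the first row and $E$ in the copy of $\kappa$ below it. Fix $E$. All $b$ columns of $E$ meet the first row of $\lambda$, so exactly $\binom b{m-j}\binom{r-b}j$ sets $R$ have parameters $m$ and $j$. Taking $m=|\nu|-|E|$, we obtain
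\[
\sum_Rw_{R\sqcup E}(\nu)=\sum_\rho w_E(\rho)\sum_{j:\ m-j\leq b}a^{b,j}_{\nu/\rho}\binom{r-b}j=\sum_\rho w_E(\rho)\,t_{\nu/\rho}(r),
\]
where the last step uses Lemma~\ref{lem:newton}(2). Now sum over $E$, and apply the induction hypothesis and \eqref{eq:branch}.
\end{proof}

For instance, $t_{(2)/\varnothing}(z)=\binom z2$, $t_{(2)/(1)}(z)=\frac{\tau}{\tau+1}(z-1)$ and $t_{(1,1)/(1)}(z)=1+\frac{z-1}{\tau+1}$. These give the two-box weights in Example~\ref{ex:1}.

For $\mathbf p,\mathbf r\in\Z_{\geq0}^d$, let $\mathbf r^{\mathbf p}$ be the diagram with $p_i$ rows of length $r_i+\dots+r_d$ for $1\leq i\leq d$.

\begin{cor}\label{cor:AF}
For all $\nu$ and $d$ there are $C_{\mathbf a,\mathbf b}\in\fp$, finitely many of them nonzero, such that
\[
\binom{\mathbf r^{\mathbf p}}{\nu}_{\!\tau}=\sum_{\mathbf a,\mathbf b\in\Z_{\geq0}^d}C_{\mathbf a,\mathbf b}\prod_{i=1}^d\binom{p_i}{a_i}\binom{r_i}{b_i}.
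\]
Hence, for every real $\alpha=1/\tau>0$, the shifted Jack polynomial $J^{\star}_\nu(\mathbf r^{\mathbf p})$ of \cite{AF17} has non-negative coefficients in the falling factorial basis.
\end{cor}

\begin{proof}
The rows of $\mathbf r^{\mathbf p}$ come in blocks of sizes $p_i$, and the columns in blocks of sizes $r_i$. Choose $a_i$ rows and $b_i$ columns from the respective blocks. After deleting all other rows and columns, what remains of the diagram is $\mathbf b^{\mathbf a}$. Now group the sets $D$ in Theorem~\ref{thm:subset} according to the rows and columns they meet. This gives the formula with $C_{\mathbf a,\mathbf b}=\sum_Dw_D(\nu)$, summed over the $D\subseteq\mathbf b^{\mathbf a}$ that meet $\sum_i a_i$ rows and $\sum_i b_i$ columns. Finally, $J^\star_\nu(\lambda)$ is $\binom\lambda\nu_\tau$ times a positive factor independent of $\lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

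Let $\partial=\sum_i\partial/\partial x_i$, so that $f(x+u\bm1)=\sum_m\frac{u^m}{m!}\partial^mf(x)$. The component of degree $|\lambda|-1$ in \eqref{eq:binom} reads
\begin{equation}\label{eq:der}
\partial\Omega_\lambda=\sum_kA_k(\lambda)\,\Omega_{\lambda-\eps_k}.
\end{equation}
Here and below, terms with coefficient zero are omitted.

\begin{lem}\label{lem:compare}
For a simple move \eqref{eq:move}, we have $A_k(\mu)-A_k(\lambda)\in\fp$ if $k<i$, and $A_k(\lambda)-A_k(\mu)\in\fp$ if $k>j$.
\end{lem}

\begin{proof}
For $k\neq i,j$, put $s=\overline\kappa_k-\overline\kappa_i$, $t=\overline\kappa_k-\overline\kappa_j$ and
\[
B=\overline\kappa_k\prod_{l\neq i,j,k}g(\overline\kappa_k-\overline\kappa_l)\in\fp.
\]
Then $A_k(\lambda)=B\,g(s-1)g(t)$ and $A_k(\mu)=B\,g(s)g(t-1)$. Using $(z-\tau)(z-1)=z(z-1-\tau)+\tau$ for $z=s,t$, we find
\[
A_k(\mu)-A_k(\lambda)=B\,\tau\,(t-s)\,\frac{s+t-1-\tau}{s(s-1)\,t(t-1)}.
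\]
Here $t-s=\overline\kappa_i-\overline\kappa_j\in\fpp$. If $k<i$, apply \eqref{eq:gap} to $s-1=\overline\lambda_k-\overline\lambda_i$ and $t-1=\overline\mu_k-\overline\mu_j$. It shows that all five factors of the fraction lie in $\fpp$. If $k>j$, then $s,t\in-\fpp$, so all five factors lie in $-\fpp$.
\end{proof}

\begin{prop}\label{prop:der}
The operator $\partial$ maps $\K_n$ into $\K_n$.
\end{prop}

\begin{proof}
By \eqref{eq:der}, each $\partial\Omega_\nu$ is Jack positive. It remains to treat $\Omega_\lambda-\Omega_\mu$ for a simple move \eqref{eq:move}. Put
\[
C_k=A_k(\lambda)\quad(k<i),\qquad C_k=0\quad(i\leq k\leq j),\qquad C_k=A_k(\mu)\quad(k>j).
\]
By Lemma~\ref{lem:compare}, the elements $C_k$, $A_k(\lambda)-C_k$ and $A_k(\mu)-C_k$ all lie in $\fp$. By \eqref{eq:sum}, the last two families have the same sum over $k$. Therefore
\begin{align*}
\partial(\Omega_\lambda-\Omega_\mu)=\sum_kC_k\,(\Omega_{\lambda-\eps_k}-\Omega_{\mu-\eps_k})
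&+\sum_{k\geq i}(A_k(\lambda)-C_k)\,(\Omega_{\lambda-\eps_k}-\Omega_\kappa)\\
&+\sum_{k\leq j}(A_k(\mu)-C_k)\,(\Omega_\kappa-\Omega_{\mu-\eps_k}).
\end{align*}
In a term with nonzero coefficient the corresponding $A_k$ are nonzero, so the indices are partitions. We have $\lambda-\eps_k\m\mu-\eps_k$ in the first sum, $\lambda-\eps_k=\kappa+\eps_i-\eps_k\m\kappa$ in the second, and $\kappa\m\kappa+\eps_j-\eps_k=\mu-\eps_k$ in the third. So every term lies in $\K_n$.
\end{proof}

\begin{cor}\label{cor:cone}
If $\lambda\wm\mu$, then $\tO_\lambda-\tO_\mu\in\K_n$.
\end{cor}

\begin{proof}
Choose $\nu$ as in \eqref{eq:between}. The difference $\tO_\lambda-\tO_\nu$ is Jack positive by Theorem~\ref{thm:subset}. The difference $\tO_\nu-\tO_\mu=\sum_m\partial^m(\Omega_\nu-\Omega_\mu)/m!$ lies in $\K_n$ by Proposition~\ref{prop:der}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Choose $n$ with $\lambda,\mu\in\Pn$. For an upper set $U$, consider the linear functional that sends $\Omega_\nu$ to $1$ if $\nu\in U$ and to $0$ otherwise. It maps $\K_n$ into $\fp$, so Corollary~\ref{cor:cone} gives one implication. For the other, take $U=\{\nu:\nu\m\mu\}$. Then $\sum_{\nu\in U}\binom\mu\nu_\tau=1$, so $\binom\lambda\nu_\tau\neq0$ for some $\nu\in U$. Thus $\lambda\supseteq\nu\m\mu$, and $\lambda\wm\mu$.
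\end{proof}

\section{Symmetric function inequalities}

\subsection{Containment}

\begin{proof}[Proof of Theorem \ref{thm:contain}]
Put $\Omega_D=\sum_\nu w_D(\nu)\Omega_\nu$. Only $\nu\in\Pn$ occur, since $D$ meets at most $n$ rows. Theorem~\ref{thm:subset} and \eqref{eq:binom} give the expansion of $\tO_\lambda$. By inclusion--exclusion, \eqref{eq:alt} is the sum of the $\Omega_D$ over those $D\subseteq\lambda$ that are contained in none of the $\mu^i$.
\end{proof}

The weights are rational functions with values in $[0,1]$ for $\tau>0$, so they have limits at $0$ and $\infty$. Hence Theorems~\ref{thm:contain} and~\ref{thm:subset} specialize to every $\tau_0\in[0,\infty]$.

\subsection{Weak dominance and dominance}

\begin{lem}\label{lem:restrict}
For $n\geq2$, setting $x_n=0$ maps $\K_n$ into $\K_{n-1}$.
\end{lem}

\begin{proof}
Let $\Omega'_\nu$ be the normalized Jack polynomial in $x_1,\dots,x_{n-1}$. By \eqref{eq:eval}, setting $x_n=0$ sends $\Omega_\nu$ to $W_\nu\Omega'_\nu$, where
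\[
W_\nu=\prod_{s\in\nu}\frac{(n-1)\tau+c(s)}{n\tau+c(s)}\in\fp.
\]
Note that $W_\nu=0$ exactly when $\nu_n>0$. For a simple move \eqref{eq:move}, let $s$ and $s'$ be the boxes of $\lambda/\kappa$ and $\mu/\kappa$. Then $c(s)-c(s')=\overline\kappa_i-\overline\kappa_j\in\fp$, so
\[
W_\lambda-W_\mu=W_\kappa\,\frac{\tau\,(c(s)-c(s'))}{(n\tau+c(s))(n\tau+c(s'))}\in\fp.
\]
The image of $\Omega_\lambda-\Omega_\mu$ is $W_\mu(\Omega'_\lambda-\Omega'_\mu)+(W_\lambda-W_\mu)\Omega'_\lambda$. In a term with nonzero coefficient, all indices lie in $\mathcal P_{n-1}$. So this image lies in $\K_{n-1}$.
\end{proof}

\begin{prop}\label{prop:gap}
Every element of $\K_n$ is gap positive.
\end{prop}

\begin{proof}
We use induction on $n$. For $n=1$ the cone is generated by the powers of $x_1=y_1$. For $n\geq2$ and $f\in\K_n$, Taylor's formula in the direction $\bm1$ gives
\[
f(x)=\sum_{m\geq0}\frac{y_n^m}{m!}\,(\partial^mf)(x_1-x_n,\dots,x_{n-1}-x_n,0).
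\]
By Proposition~\ref{prop:der} and Lemma~\ref{lem:restrict}, the polynomial $(\partial^mf)(\,\cdot\,,0)$ lies in $\K_{n-1}$. The gaps of the vector $(x_1-x_n,\dots,x_{n-1}-x_n)$ are $y_1,\dots,y_{n-1}$, so the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dom}]
The implication (1)$\Rightarrow$(2) is Corollary~\ref{cor:cone}, and (2)$\Rightarrow$(3) is Proposition~\ref{prop:gap}. For (3)$\Rightarrow$(4), use symmetry to assume $x_1\geq\dots\geq x_n\geq0$, so that all $y_i\geq0$. If $\lambda\m\mu$, then $\Omega_\lambda-\Omega_\mu\in\K_n$ by definition. So this difference is gap positive, and therefore takes values in $\fp^\R$ on $[0,\infty)^n$.

These statements specialize directly to $0<\tau_0<\infty$, and the endpoints follow by taking limits. Indeed, gap coefficients converge. For (2), the vector $\bigl(\binom\lambda\nu_\tau-\binom\mu\nu_\tau\bigr)_\nu$ converges, and it lies in a finitely generated, hence closed, real cone that does not depend on $\tau$. This proves all forward implications for fixed $\tau_0$.

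The converses follow from the usual degree argument, as in \cite{CKS}. It suffices to treat a fixed $\tau_0$, since values in $\fp^\R$ are non-negative at $\tau=1$. Let $x$ have $k$ coordinates equal to $u$ and the others equal to $1$. Then $\Omega_\lambda(x)$ is a polynomial in $u$ of degree $\lambda_1+\dots+\lambda_k$ with positive leading coefficient. Letting $u\to\infty$ shows that $\Omega_\lambda\geq\Omega_\mu$ on $[1,\infty)^n$ forces $\lambda\wm\mu$. If the inequality holds on all of $[0,\infty)^n$, then taking $x=u\bm1$ with $u\to0$ also gives $|\lambda|\leq|\mu|$, so $\lambda\m\mu$.
\end{proof}

The expansion also yields a sharp quantitative form of Proposition~\ref{prop:MS}. Write $c(\lambda)=\sum_{s\in\lambda}c(s)$.

\begin{cor}
Let $n\geq2$, $0\leq\tau<\infty$, and $\lambda\m\mu$ with $|\lambda|=d\geq2$. For all $x\in[0,\infty)^n$,
\[
\Omega_\lambda(x)-\Omega_\mu(x)\geq\frac{c(\lambda)-c(\mu)}{n(n-1)(n\tau+1)}\,\Bigl(\min_ix_i\Bigr)^{d-2}\sum_{i<j}(x_i-x_j)^2,
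\]
and the constant cannot be increased.
\end{cor}

\begin{proof}
Let $f_k$ be the component of degree $k$ of $\tO_\lambda-\tO_\mu$, and let $u=\min_ix_i$. By homogeneity the left side equals $\sum_ku^{d-k}f_k(x-u\bm1)$. Each $f_k$ lies in $\K_n$, so each term is non-negative, and $f_0=f_1=0$. Counting pairs of boxes as in Example~\ref{ex:1} gives $\binom\lambda{(2)}_\tau=\bigl(c(\lambda)+\tau\binom d2\bigr)/(\tau+1)$. Hence
\[
f_2=\frac{c(\lambda)-c(\mu)}{\tau+1}\,(\Omega_2-\Omega_{11})=\frac{c(\lambda)-c(\mu)}{n(n-1)(n\tau+1)}\sum_{i<j}(x_i-x_j)^2.
\]
This proves the bound. Letting $x\to\bm1$ along a line shows that it is sharp.
\end{proof}

\subsection{The Muirhead semiring}

\begin{proof}[Proof of Theorem \ref{thm:semiring}]
Let $n=4$. Define a linear functional $L$ on homogeneous symmetric polynomials of degree $6$ by
\[
\begin{array}{c|ccccccccc}
\nu&6&51&42&33&411&321&222&3111&2211\\\hline
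L(M_\nu)&13&13&13&13&4&4&0&0&0
\end{array}
\]
These values are non-negative and increase with $\nu$ in the dominance order. So $L\geq0$ on the $M_\nu$ and on Muirhead differences.

\emph{Step 1: reduction to products of small width.} Suppose that $\Omega_{42}-\Omega_{33}$ is a positive combination of products $G$, whose factors are of the form $M_\nu$ with $\nu\neq\varnothing$, or $M_\nu-M_\rho$ with $\nu\m\rho$ and $\nu\neq\rho$. We may assume that each $G$ has degree $6$. Call $\nu_1$ the \emph{width} of such a factor. A difference has width at least $2$. The lexicographically leading monomial of each factor is $x^\nu$, with a positive coefficient. So the largest of the leading monomials of the products $G$ cannot cancel. Since $\Omega_{42}-\Omega_{33}$ has degree $4$ in $x_1$, the widths of the factors of each $G$ add up to at most $4$.

\emph{Step 2: $L(G)\geq0$ for every such $G$.} Write $M_\eta$ also for a rearrangement $\eta$ of a partition. Then $M_\nu M_\rho$ is the average of $M_{\nu+\sigma\rho}$ over $\sigma\in S_4$. In particular, $L(G)\geq0$ if $G$ has no difference factor.

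Multiplication by $M_{1^k}$ preserves the cone spanned by Muirhead differences. Indeed, for a simple move \eqref{eq:move}, the product $(M_\lambda-M_\mu)M_{1^k}$ is an average of terms $M_{\eta+\eps_i-\eps_j}-M_\eta$ with $\eta_i\geq\eta_j-1$. Each of these is zero or a Muirhead difference. So $L(G)\geq0$ if $G$ is one difference times factors of width $1$.

In the only remaining case, $G$ is a difference of width $2$ times one other factor of width $2$. Both factors have degree $2$, $3$ or $4$. Each is a sum of some of the polynomials
\[
M_2-M_{11},\qquad M_{21}-M_{111},\qquad M_{22}-M_{211},\qquad M_{211}-M_{1111},
\]
together with one $M_{1^k}$ if it is not a difference. So only three products need to be checked. Averaging gives
\begin{gather*}
12M_{21}^2=M_{42}+M_{33}+2M_{411}+4M_{321}+2M_{222}+2M_{2211},\\
4M_{21}M_{111}=2M_{321}+M_{3111}+M_{2211},\qquad 4M_{111}^2=M_{222}+3M_{2211},\\
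2M_2M_{22}=M_{42}+M_{222},\qquad 4M_2M_{211}=M_{411}+2M_{321}+M_{2211},\\
6M_{11}M_{22}=M_{33}+4M_{321}+M_{2211},\qquad 6M_{11}M_{211}=2M_{321}+M_{222}+M_{3111}+2M_{2211},\\
M_2M_{1111}=M_{3111},\qquad M_{11}M_{1111}=M_{2211}.
\end{gather*}
Therefore
\begin{align*}
L\bigl((M_{21}-M_{111})^2\bigr)&=\tfrac{25}6-4+0=\tfrac16,\\
L\bigl((M_2-M_{11})(M_{22}-M_{211})\bigr)&=\tfrac{13}2-3-\tfrac{29}6+\tfrac43=0,\\
L\bigl((M_2-M_{11})(M_{211}-M_{1111})\bigr)&=3-\tfrac43=\tfrac53.
\end{align*}

\emph{Step 3: the Jack difference.} Omitting monomials on which $L$ vanishes, we have
\begin{align*}
P_{42}&=m_{42}+\frac{2\tau}{\tau+1}(m_{411}+m_{33})+\frac{4\tau(4\tau+1)}{(\tau+1)(2\tau+3)}\,m_{321}+\cdots,\\
P_{33}&=m_{33}+\frac{3\tau}{\tau+2}\,m_{321}+\cdots.
\end{align*}
These coefficients follow from the standard Laplace--Beltrami recursion \cite{St89}. For example, the coefficients $u_\nu$ of $P_{42}$ satisfy $(2\tau+3)u_{321}=\tau(4u_{42}+3u_{411}+3u_{33})$. By \eqref{eq:eval},
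\[
P_{42}(\bm1)=\frac{12(2\tau+1)(3\tau+1)(4\tau+1)(4\tau+3)}{(\tau+1)^3(2\tau+3)},\qquad
P_{33}(\bm1)=\frac{6(3\tau+1)(3\tau+2)(4\tau+1)}{(\tau+1)^2(\tau+2)}.
\]
The values of $L$ on $m_{42},m_{33},m_{411},m_{321}$ are $156,78,48,96$. Hence
\begin{align*}
L(\Omega_{42}-\Omega_{33})
&=\frac{(\tau+1)^2}{(3\tau+1)(4\tau+1)}\left(\frac{196\tau^2+160\tau+39}{(2\tau+1)(4\tau+3)}-\frac{61\tau+26}{3\tau+2}\right)\\
&=\frac{2\tau(\tau+1)^2\,(50\tau^2+27\tau-3)}{(2\tau+1)(3\tau+1)(3\tau+2)(4\tau+1)(4\tau+3)}.
\end{align*}
This is negative for $0<\tau\leq1/11$, contradicting Step 2. A representation over $\fp$ would specialize to one over $\R_{\geq0}$ at $\tau=1/11$, so none exists.
\end{proof}

Two questions are left open. The first is whether normalized Schur differences lie in the Muirhead semiring, since Theorem~\ref{thm:semiring} concerns only small $\tau_0$. The second is the full conjecture of Alexandersson and F\'eray \cite[Conjecture 1.4]{AF17}. It predicts that, in the integral normalization, the coefficients in Corollary~\ref{cor:AF} are polynomials in $\alpha$ with non-negative coefficients. Our argument only places them in $\fp$, because it does not control the denominators of the $\psi_{\nu/\rho}$.

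\end{document}
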